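\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}

\begin{document}

\title[Subcanonical loci of the expected dimension]{Subcanonical loci of the expected dimension, in the optimal range up to a constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\GG_g^r\subset\mathcal M_{g,1}$ be the locus of non-hyperelliptic pointed curves $(C,p)$ such that $\OO_C((g-1)p)$ is a theta-characteristic with at least $r+1$ sections and the parity of $r+1$. Bastianelli and Pirola showed that its components have dimension at least $2g-1-\frac{r(r-1)}2$. This bound is known to be attained for $g\ge\binom{r+2}{2}$, and it is negative for $g<\frac{r(r-1)}4+\frac12$. We prove that it is attained for all $g\ge\frac{r(r-1)}4+K$, where $K$ is an absolute constant. As an application, we obtain loci of Weierstrass points with components of bounded dimension in arbitrarily large genus.
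\end{abstract}

\maketitle

\section{Introduction}

A point $p$ of a smooth complex projective curve $C$ of genus $g$ is \emph{subcanonical} if $\OO_C((g-1)p)$ is a theta-characteristic. Such pairs form a smooth suborbifold $\GG_g\subset\mathcal M_{g,1}$ of dimension $2g-1$ (see \cite{Ve,Po}), whose components were classified by Kontsevich and Zorich \cite{KZ}. This paper is concerned with the subloci
\[
\GG_g^r:=\left\{[C,p]\in\GG_g\ \left|\ \begin{array}{l}C\text{ is non-hyperelliptic, } h^0(C,(g-1)p)\ge r+1\\ \text{and } h^0(C,(g-1)p)\equiv r+1\pmod 2\end{array}\right.\right\}.
\]

Building on Harris' bound for theta-characteristics \cite{Ha}, Bastianelli and Pirola \cite[Theorem 1.1]{BP} proved that every irreducible component $\mathcal Z\subset\GG^r_g$ satisfies
\begin{equation}\label{bound}
\dim\mathcal Z\ge 2g-1-\frac{r(r-1)}2 .
\end{equation}
We say that $\mathcal Z$ has the \emph{expected dimension} if equality holds. Such components were found in \cite{BP} for $r\le3$. Ballico, Bastianelli and Benzo \cite[Theorem 1.2]{BBB} then constructed them for all $r\ge4$ and $g\ge\binom{r+2}2$, which is the best range we know of. They also observed that equality in \eqref{bound} forces
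\begin{equation}\label{threshold}
g\ge\frac{r(r-1)}4+\frac12,
\end{equation}
and they suggested that this may be the true threshold for large $r$. Asymptotically, the two ranges differ by a factor of two. We reduce the difference to an additive constant.

\begin{theorem}\label{main}
There is an absolute constant $K$ such that, for every $r\ge0$ and every
\[
g\ge\frac{r(r-1)}4+K,
\]
the locus $\GG_g^r$ has an irreducible component of dimension $2g-1-\frac{r(r-1)}2$. At its general point, the sequence of Weierstrass gaps is
\begin{equation}\label{gaps}
(1,\dots,g-r-1,\ g,\dots,g+r-1,\ 2g-1).
\end{equation}
\end{theorem}

Equivalently, \eqref{bound} is sharp as soon as its right-hand side exceeds an absolute constant. Some constant is needed in a statement covering all $r$: by Clifford's theorem $\GG^3_7$ is empty, although its expected dimension is $10$. Our proof uses compactness and gives no value for $K$, so it improves on \cite{BBB} only for large $r$. It does not decide whether \eqref{threshold} alone is sufficient for large $r$.

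The theorem extends to other vanishing patterns. For a partition $\underline k=(k_1,\dots,k_n)$ of $g-1$, let $\GG^r_g(\underline k)\subset\mathcal M_{g,n}$ be the locus where $\OO_C(\sum k_ip_i)$ is a theta-characteristic with at least $r+1$ sections and the parity of $r+1$.

\begin{corollary}\label{partitions}
If $g\ge\frac{r(r-1)}4+K$, then for every partition $\underline k$ of $g-1$ the locus $\GG^r_g(\underline k)$ has a component of the expected dimension $2g-2+n-\frac{r(r-1)}2$.
\end{corollary}

At the lower end of the range, our components are very small.

\begin{corollary}\label{small}
For infinitely many $g$, the locus of pointed curves in $\mathcal M_{g,1}$ with a suitable sequence of Weierstrass gaps has a component of dimension at most $2K+1$.
\end{corollary}

In particular, the codimension of such loci is not bounded by $2g+O(1)$, a possibility raised in \cite[Section 1.1]{Pf1}.

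\smallskip
The arguments of \cite{BP,BBB} smooth nodal curves inductively, like those of Farkas \cite{Fa} and Benzo \cite{Be1,Be2} for Harris' bound. Each step of such an induction leaves a free smoothing parameter. To prove Theorem \ref{main}, we must instead use up all but boundedly many moduli.

We plumb a long chain of curves of genus two, with all plumbing parameters of a small \emph{fixed} size. Each link brings four parameters: three moduli and one plumbing parameter. We express the condition $h^0(C,(g-1)p)\ge r+1$ by $\binom r2$ equations, each concentrated on one curve or on one neck of the chain. An equidistribution argument provides links on which four of these equations are nearly satisfied. We then solve all the equations at once by a fixed point theorem.

Several ingredients come from earlier work. Distributing the boxes of a Young diagram along a chain goes back to Eisenbud and Harris \cite{EH}, and Pflueger \cite{Pf2} exploited it to place several boxes on one component. Plumbing in coordinates where a differential is a monomial is standard for strata (see \cite{BCGGM}). Sections on plumbed curves are computed by Neumann series in \cite{TZ,GKN}, and estimates independent of the number of necks appear in Traizet's work \cite{Tr}. The residue pairing in Claim \ref{equations} is Mumford's \cite{Mu}.

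Section \ref{prelim} collects preliminary results on theta divisors, equidistribution and the order in which the equations are imposed. In Section \ref{blocks} we construct the links, and in Section \ref{chains} we study sections on a chain. The results above are proved in Section \ref{loci}.

\section{Preliminaries}\label{prelim}

\subsection*{Notation}
We work over $\mathbb C$. Throughout, $\eps>0$ is sufficiently small. The constants implied by $O(\cdot)$ are \emph{absolute}: they depend only on the choices made in Section \ref{genustwo}, and not on $\eps$, $r$ or $g$. We write $a\asymp b$ if $a=O(|b|)$ and $b=O(|a|)$. Integers $n_1,\dots,n_s$ are \emph{$H$-independent} if they satisfy no non-trivial relation $\sum c_in_i=0$ with integers $|c_i|\le H$.

\subsection{Curves of genus two}\label{genustwo}

Fix a marked curve $Y_*$ of genus two with period matrix $\Pi_*$. The symmetric matrices $\Pi$ near $\Pi_*$ parameterize a family of marked curves $Y_\Pi$. Fix an even and an odd theta-characteristic on this family, and let $\theta$ denote either of them.

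We write characters of $H_1(Y_\Pi,\mathbb Z)$ additively, as elements $\chi\in\mathbb C^4/\mathbb Z^4$, and we denote the associated flat line bundle by $N_\chi$. The torus $\TT=\mathbb R^4/\mathbb Z^4$ of unitary characters is thereby identified with $\mathrm{Pic}^0(Y_\Pi)$. By Riemann's theorem, $\theta\otimes N_\chi$ is effective if and only if
\[
\vartheta_\chi(\Pi):=\vartheta(\chi''+\Pi\chi',\Pi)=0 .
\]
Here $\vartheta$ is Riemann's theta function, and $(\chi',\chi'')$ are the coordinates of $\chi$ shifted by the characteristic of $\theta$. Lifts of characters to $\mathbb C^4$ are always taken in a fixed bounded set.

In $\TT=\mathrm{Pic}^0(Y_*)$ we consider the curves
\[
\Theta:=\{z\mid \vartheta_z(\Pi_*)=0\}\qquad\text{and}\qquad\Delta:=\{\OO(2p)\otimes\omega_{Y_*}^{-1}\mid p\in Y_*\}.
\]
The first is a smooth symmetric theta divisor, isomorphic to $Y_*$. The second is irreducible and singular, with six branches through $0$. The map $(p,q)\mapsto\OO(p-q)$ is an \'etale double cover over $\TT\smallsetminus\Delta$.

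\begin{lemma}\label{span}
There are closed discs $D_1,D_2,D_3\subset\Theta$ such that, for all $z_i\in D_i$, the functions $\vartheta_{z_1},\vartheta_{z_2},\vartheta_{z_3}$ are local coordinates at $\Pi_*$.
\end{lemma}

\begin{proof}
It suffices to show that the differentials at $\Pi_*$ of the functions $\vartheta_z$, $z\in\Theta$, span the cotangent space. Suppose that they all annihilate a symmetric matrix $Q$. Let $u(s)=z''+\Pi_*z'$ be a local holomorphic parameterization of $\Theta$, so that $z'=(\operatorname{Im}\Pi_*)^{-1}\operatorname{Im}u(s)$. Then
\[
\nabla\vartheta(u(s))\cdot Qz'+\partial_Q\vartheta(u(s))=0.
\]
Applying $\partial/\partial\bar s$ gives $\nabla\vartheta(u(s))\cdot Q(\operatorname{Im}\Pi_*)^{-1}\overline{u'(s)}=0$. In this identity $s$ and $\bar s$ may be treated as independent variables. The Gauss map of $\Theta$ is non-constant, so the vectors $\nabla\vartheta(u(s))$ span $\mathbb C^2$, and so do the vectors $u'(s)$. Hence $Q=0$.
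\end{proof}

We fix these discs. We also fix a small closed disc $D_4=D_5\subset\Theta$ and a vector $e\in\mathbb R^4$ which is nowhere tangent to it.

\subsection{Equidistribution}

In the next lemma it is essential that $\mu$ does not depend on $\eps$.

\begin{lemma}\label{equi}
There is an absolute constant $\mu>0$ such that, for every small $\eps$, there is an integer $H=H(\eps)$ with the following property. Let $n_1,\dots,n_5$ be $H$-independent positive integers, and let $T$ be a set of at most $60$ positive integers different from them. Then there are $b\in\TT$ and $z_i\in D_i$ such that
\begin{align*}
&\dist(n_ib,z_i)<\eps\quad(i=1,2,3),&&\dist(n_ib,z_i+\sqrt\eps\,e)<\eps\quad(i=4,5),\\
&\dist(mb,\Theta)>\mu\quad(m\in T),&&\dist(b,\Delta)>\mu.
\end{align*}
\end{lemma}

\begin{proof}
Let $\lambda_\eta$ be the product of the normalized area measures on $D_1,\dots,D_5$, translated by $(0,0,0,\eta e,\eta e)$. Let $c=(c_0;c_1,\dots,c_5)$ be a primitive integer vector with $c_0>0$. Choose $z\in\TT^5$ according to $\lambda_\eta$, and then choose $y\in\TT$ uniformly among the solutions of $c_0y=\sum c_iz_i$. Denote the law of $y$ by $\lambda_{c,\eta}$.

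For $\Gamma\in\{\Theta,\Delta\}$, call the pair $(c,\Gamma)$ \emph{allowed} in the following cases:
\begin{itemize}
\item at least two of $c_1,\dots,c_5$ are non-zero;
\item exactly one $c_i$ is non-zero, $\Gamma=\Theta$, and $(c_0,c_i)\ne(1,\pm1)$;
\item exactly one $c_i$ is non-zero, $\Gamma=\Delta$, and $c_i=1$.
\end{itemize}

\begin{claim}\label{mass}
There is $\mu>0$ such that $\lambda_{c,\eta}\{y\mid\dist(y,\Gamma)\le\mu\}<\frac1{100}$ for all allowed $(c,\Gamma)$ and all $0\le\eta\le\mu$.
\end{claim}

\begin{proof}[Proof of Claim \ref{mass}]
Otherwise there is a sequence of counterexamples with $\mu,\eta\to0$ and $\Gamma$ fixed. We get a contradiction if a subsequence of the measures converges weakly to a measure giving mass zero to $\Gamma$.

Suppose that $|c|\to\infty$, and let $\psi\ne0$ be a character of $\TT$. The Fourier coefficient of $\lambda_{c,\eta}$ at $\psi$ vanishes unless $\psi=c_0\psi'$. In that case $c_0$ is bounded, and the modulus of the coefficient is $\prod_i\left|\int_{D_i}\exp(2\pi\sqrt{-1}\,c_i\psi')\right|$. On $D_i$ the function $\psi'$ is real-analytic and non-constant, so it pushes area forward to an absolutely continuous measure. The product therefore tends to $0$ by the Riemann--Lebesgue lemma. Thus the limit is the Haar measure.

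Suppose now that $c$ is constant, so that the limit is $\lambda_{c,0}$. If two of $c_1,\dots,c_5$ are non-zero, then $z\mapsto\sum c_iz_i$ is generically submersive on $\prod D_i$, and $\lambda_{c,0}$ is absolutely continuous. If only $c_i$ is non-zero, then $\lambda_{c,0}$ has no atoms. As $\gcd(c_0,c_i)=1$, it is supported on
\[
\Gamma':=\{y\mid c_0y\in c_i\Theta\}=c_i\Theta',\qquad\text{where }\Theta':=\{y\mid c_0y\in\Theta\}.
\]
The curve $\Theta'$ is smooth and ample, so $\Gamma'$ is irreducible. It remains to check that $\Gamma'\ne\Gamma$. If $\Gamma=\Delta$, this holds because $\Gamma'=\Theta'$ is smooth. If $\Gamma'=\Gamma=\Theta$, then the principal polarization $\Theta$ is invariant under translation by $c_0$-torsion points, so $c_0=1$. Multiplication by $c_i$ is then an automorphism of a curve of genus two. It has finite order, so $c_i=\pm1$, which is not allowed.
\end{proof}

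Shrink $\mu$ so that the inequality of the claim also holds for the Haar measure, and fix $\eps\le\mu^2$. Suppose that the lemma fails for a sequence of data with $H\to\infty$. List each set of data as a vector $(n_1,\dots,n_5,1,m_1,m_2,\dots)\in\mathbb Z^d$, where the $m_l$ are the elements of $T$. After passing to a subsequence, $d\le66$ is constant, and each element of $\mathbb Z^d$ is either eventually orthogonal to these vectors or eventually not.

The eventually orthogonal elements form a saturated lattice $\Lambda$. Let $G\subset\TT^d$ be the subgroup defined by the relations in $\Lambda$. If $b$ is Haar distributed, the laws of $(n_1b,\dots,n_5b,b,m_1b,\dots)$ converge to the Haar measure of $G$, as one sees on Fourier coefficients. Hence every point of $G$ is a limit of points of this form.

No non-zero element of $\Lambda$ is supported on the first five coordinates, so $G\to\TT^5$ is surjective. Lift $\lambda_{\sqrt\eps}$ to $G$, using the Haar measure on the fibres. Each of the remaining coordinates is then either Haar distributed or distributed according to some $\lambda_{c,\sqrt\eps}$. In the latter case, $c_0m=\sum c_in_i$ holds eventually for the corresponding entry $m$.

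If $m\in T$, then $(c,\Theta)$ is allowed, because $m\ne0,\pm n_i$. For the sixth entry $m=1$, the pair $(c,\Delta)$ is allowed. Since $d-5<100$, Claim \ref{mass} gives a point of $G$ over the support of $\lambda_{\sqrt\eps}$ whose remaining coordinates are all at distance greater than $\mu$ from their respective curves. Approximating this point, we reach a contradiction.
\end{proof}

\subsection{Arrangements of boxes}

Fix $r\ge1$. A \emph{box} is a pair $(k,n)$ with $1\le n<k\le r$. We call $k$ its \emph{column} and $n$ its \emph{content}. The $\binom r2$ boxes will index our equations.

Consider \emph{sites} $1,\dots,J$, where sites $j$ and $j+1$ are joined by \emph{neck} $j$. An \emph{arrangement} places each box either on a site or on a neck, with at most three boxes on each site and at most one on each neck. A box placed on site $j$ \emph{occupies} that site. A box placed on neck $j$ occupies sites $j$ and $j+1$. Let $j^-(k,n)\le j^+(k,n)$ be the first and the last site occupied by $(k,n)$, and set
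\[
B_1:=1,\qquad B_k:=j^+(k,1)+1\quad(k\ge2).
\]
Column $k$ \emph{rests at level} $n$ on site $j$ if $j^+(k,n+1)<j<j^-(k,n)$. It is \emph{active at level} $n$ on site $j$ if it rests there at level $n$, or if $(k,n)$ occupies $j$.

\begin{lemma}\label{arrange}
For every $H$ there is $K_H$ such that, for every $r\ge1$, there is an arrangement with $4J\le\binom r2+K_H$ and the following properties.
\begin{itemize}
\item[(i)] The integers $j^-(k,k-1)$ are at least $2$ and increase strictly with $k$. Moreover $j^+(k,n)<j^-(k,n-1)$, $B_{k-1}<j^-(k,1)$ and $B_r<J$.
\item[(ii)] On each site at most $24$ columns are active, and their levels differ pairwise by at least $2$.
\item[(iii)] The contents of the boxes occupying any one site are $H$-independent.
\end{itemize}
\end{lemma}

\begin{proof}
Choose integers $H\ll u_1\ll\dots\ll u_8\ll M\ll k_0$, each large in terms of the previous ones. To place a set of boxes \emph{slowly} means to put them on new sites, one per site, by increasing column and then by decreasing content, leaving an empty site after each box of content $1$. We always begin with an empty site and end with a further empty site. If $r<k_0+8$, we place all boxes slowly.

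Otherwise write $r=k_1+8S$ with $k_0\le k_1<k_0+8$, and set $k_s=k_1+8(s-1)$. For $1\le s\le S$, \emph{group} $s$ consists of the columns $k_s+i$ with $1\le i\le8$. Call the box $(k_s+i,\,u_i+a)$ \emph{early} if $a>k_s-u_8$, \emph{late} if $a<M$, and \emph{central} otherwise. Every column of a group has boxes of all three kinds. The number of non-central boxes in a group is at most $16M$.

List the central boxes by increasing $s$, then by decreasing $a$, then by increasing $i$. Any eight consecutive boxes of this list have $H^2$-independent contents. Indeed, these contents are $u_i+a_i$ with $1\le i\le8$. Either all $a_i$ lie in some $\{a,a+1\}$ with $a\ge M$, or all lie in some $\{M,k_s-u_8\}$. In both cases the assertion follows from the choice of the constants.

First we place slowly the columns $k\le k_1$ and the early boxes of group $1$. Then we run through the central list, putting three boxes on a site, one on the next neck, three on the next site, and so on. Finally we place slowly the late boxes of group $S$.

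The other boxes are inserted during the central stage. When the list of group $s$ reaches $a\le k_s/2$, form a queue. It consists of the late boxes of group $s-1$ and the early boxes of group $s+1$, if these groups exist, ordered by increasing column and then by decreasing content. On each new site, try to use the head of the queue as the third box, delaying the central list by one place. Do so if (iii) then holds on that site, and otherwise postpone the insertion.

An insertion is never postponed twice in a row. If it were, its content would satisfy relations of height at most $H$ with four consecutive central contents and with the following four. Eliminating it would give a non-trivial relation of height at most $H^2$ among eight consecutive central contents. So the queue is exhausted within $32M$ sites, while $a$ is still larger than $k_s/3$.

Properties (i) and (iii) hold by construction. At most three groups are active on a site. Within a group, the levels are separated by the large differences $u_{i+1}-u_i$. While group $s$ runs through its central boxes, group $s-1$ is active only when $a>k_s/3$, and at levels at most $M+u_8$. Group $s+1$ is active only when $a\le k_s/2+1$, and at levels at least $k_s-u_8$. This proves (ii). Lastly, apart from a number of sites bounded in terms of $H$, each site and its following neck carry four boxes together. This gives the bound on $J$.
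\end{proof}

Let $w_j$ be the largest $k$ with $j^-(k,k-1)\le j$, and set $w_j=1$ if there is none. Thus $w_j$ increases from $w_1=1$ to $w_J=r$ by steps of at most $1$, and it exceeds all active levels on site $j$. The columns $k\le w_j-24$ are finished before site $j$. They contain at most $4j$ boxes in total, so
\begin{equation}\label{w}
w_j\le3\sqrt j+25.
\end{equation}
By (i), no site $B_k$ is occupied by a box of content $1$, and no two sites $B_k$ are adjacent.

\section{Building blocks}\label{blocks}

A \emph{block of index $\gamma$} is a curve $Y$ of genus two with distinct points $p,q$ such that $\theta=\OO_Y((\gamma+1)p-\gamma q)$ is a theta-characteristic. It is equipped with local coordinates $\zeta$ at $p$ and $\xi$ at $q$. We require the section $s$ of $\theta$ with divisor $(\gamma+1)p-\gamma q$ to be a constant multiple of $\zeta^{\gamma+1}\sqrt{d\zeta}$ near $p$, and of $\xi^{-\gamma}\sqrt{d\xi}$ near $q$. From now on we omit the frames $\sqrt{d\zeta}$ and $\sqrt{d\xi}$ from Laurent expansions.

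A \emph{type} is an integer or the symbol $*$. For an integer type $\nu$ and $d\ge1$, we call the monomials
\[
\zeta^{-\nu-d},\ \xi^{\nu-d}\quad\text{\emph{incoming}},\qquad\qquad\zeta^{-\nu-1+d},\ \xi^{\nu-1+d}\quad\text{\emph{outgoing}},
\]
all of \emph{depth} $d$. Type $*$ is obtained from type $0$ by exchanging the roles of $\zeta^{-1}$ and $\zeta^0$.

A \emph{response} to an incoming monomial is a meromorphic section of $\theta$, holomorphic away from $p$ and $q$, in which that monomial has coefficient $1$ and all other incoming monomials have coefficient $0$. Given $A\ge1$, a type is \emph{$A$-admissible} for the block if:
\begin{itemize}
\item $\zeta$ and $\xi$ are coordinates on disjoint discs of radius $1/A$;
\item every incoming monomial has a unique response;
\item in the response to a monomial of depth $d$, the outgoing coefficients of depth $d'$ have modulus at most $A^{d+d'}$.
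\end{itemize}
For an integer $\nu$, the second condition means that the degree one line bundle $L_\nu:=\theta(\nu(p-q))$ is not effective.

Suppose that type $n+1$ is admissible. The responses to $\xi^{n}$ and $\xi^{n-1}$ then have expansions at $p$ of the form
\begin{equation}\label{Fab}
F\zeta^{-n-1}+\alpha\zeta^{-n}+\cdots\qquad\text{and}\qquad\beta\zeta^{-n-1}+\rho\,\zeta^{-n}+\cdots
\end{equation}
respectively. We call $F,\alpha,\beta$ the \emph{coefficients of content $n$}.

\begin{proposition}\label{block}
There is an absolute constant $A$ with the following property. Let $\eps,H,n_1,\dots,n_5,T$ be as in Lemma \ref{equi}, and fix the parity of $\theta$. Assume that $T$ contains all positive integers of the form $n_i\pm1$, and that $1\in T$ if $\theta$ is odd. Let $\gamma\ge\eps^{-1}\max T$. Then there is a holomorphic family of blocks of index $\gamma$, over the polydisc $|x_1|,|x_2|,|x_3|<\eps^{3/4}$, such that:
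\begin{itemize}
\item[(i)] all types in $\pm T$ are $A$-admissible, and so is type $0$ if $\theta$ is even, or type $*$ if $\theta$ is odd;
\item[(ii)] for content $n_i$ with $i\le3$, we have $F=U\cdot(x_i+O(\eps))$, where $U\asymp1$ is holomorphic;
\item[(iii)] for contents $n_4$ and $n_5$, we have $F\asymp\sqrt\eps$ and $\alpha\asymp\beta\asymp1$, and each of these functions equals its value at $x=0$ times $1+O(\eps^{1/4})$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $b$ and $z_i$ from Lemma \ref{equi}, and replace $b$ by a $\gamma$-torsion point at distance $O(1/\gamma)$. This moves $b$, $n_ib$ and $mb$ (for $m\in T$) by $O(\eps)$. The local choices below can be made on finitely many compact pieces of $\{\dist(b,\Delta)\ge\mu/2\}$, so the resulting bounds are absolute.

\smallskip
\emph{The points.} Choose $\chi=\chi(\Pi,p)\in\mathbb C^4$, locally holomorphic and bounded, with $N_\chi\cong\theta(-p)$. Since $1/\gamma\le\eps$, the implicit function theorem solves
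\[
\OO(p-q)\cong N_{b+\chi/\gamma}
\]
for $p$ and $q$. The solution is holomorphic in $\Pi$ on a ball $\mathfrak B$ of absolute radius around $\Pi_*$. As $\gamma b=0$, we get $\theta\cong\OO((\gamma+1)p-\gamma q)$. Moreover,
\[
L_\nu\cong\theta\otimes N_{\chi_\nu},\qquad\text{where }\chi_\nu=\nu b+\nu\chi/\gamma=\nu b+O(\eps)\quad\text{for }|\nu|\le\max T.
\]
After shrinking $\mathfrak B$, the pairs $(\Pi,\chi_\nu)$ with $\nu\in\pm T$ lie in a fixed compact set on which $\vartheta_{\chi_\nu}(\Pi)\ne0$. The same holds for $\nu=0$ if $\theta$ is even. By Lemma \ref{span} we may use the coordinates $x_i=\vartheta_{z_i}(\Pi)$.

\smallskip
\emph{The coordinates.} Let $v$ be the section of $N_{b+\chi/\gamma}$ with divisor $p-q$. We view it as a multivalued function, equal to $1$ at an auxiliary point, and fix branches near $p$ and $q$. Then $s=v^\gamma\varphi$, where $\varphi$ is a section of $\theta\otimes N_{-\chi}$ with divisor $p$. Both $v$ and, up to a scalar, $\varphi$ vary in compact families.

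Use the coordinate $y=v$ at $p$, and $y=1/v$ at $q$. Up to a constant,
\[
s^2=y^{\kappa-1}\sum_{l\ge0}\psi_ly^l\,dy,\qquad\psi_0=1,\quad|\psi_l|\le O(1)^l,
\]
where $\kappa=2\gamma+3$ at $p$ and $\kappa=1-2\gamma$ at $q$. In the second case $\psi_{-\kappa}=0$ by the residue theorem. We define $\zeta$, respectively $\xi$, to be
\[
y\Big(\sum_{l\ne-\kappa}\frac\kappa{\kappa+l}\,\psi_ly^l\Big)^{1/\kappa}.
\]
In this coordinate $s$ is the required monomial. Since $|\kappa/(\kappa+l)|\le l+1$, the coordinate has the form $y\exp(h(y)/\gamma)$, with $h(0)=0$ and $h=O(1)$ on a disc of absolute radius. Hence, for $|\nu|\le\gamma$, the functions $v^\nu\zeta^{-\nu}$ and $v^\nu\xi^{\nu}$ are $\asymp1$ on such discs, and equal to $1$ at their centres.

\smallskip
\emph{Proof of} (i). Multiplication by $v^\nu$ turns the response to a monomial of depth $d$ into a section of $\theta\otimes N_{\chi_\nu}$ with prescribed principal part. This principal part has size $O(1)^d$ on a circle of absolute radius. The section is the Cauchy integral of its principal part against the Szeg\H{o} kernel of $\theta\otimes N_{\chi_\nu}$ (see \cite[Chapter II]{Fay}). The kernel depends holomorphically on the data, which range in a compact set. Cauchy's inequalities now give the bound $A^{d+d'}$ for the integer types.

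Let $\theta$ be odd. Its holomorphic section does not vanish at $p$, since $L_{-1}$ is not effective, and this non-vanishing is uniform by compactness. Thus that section spans $H^0(\theta(p))$, and a multiple of it is the response to $\zeta^0$ for type $*$. Every other incoming monomial of type $*$ is incoming for type $1$. We correct its response of type $1$ by a multiple of the holomorphic section. This gives existence, uniqueness and the required bound, after enlarging $A$.

\smallskip
\emph{Proof of} (ii) \emph{and} (iii). For content $n=n_i$, the coefficient $F$ is the value at $(p,q)$ of the Szeg\H{o} kernel of $\theta\otimes N_{\chi_{n+1}}$, in the coordinates $y$. Up to an exponential factor, this value is $\vartheta_{\chi_n}(\Pi)$ divided by $\vartheta_{\chi_{n+1}}(\Pi)$ and by the prime form at $(p,q)$. Therefore
\[
F=U\cdot\vartheta_{\chi_n}(\Pi),\qquad\text{with $U$ holomorphic and $U\asymp1$ on }\mathfrak B.
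\]
For $i\le3$ we have $\vartheta_{\chi_n}(\Pi)=x_i+O(\eps)$, which is (ii). For $i=4,5$ we have, on our polydisc,
\[
\vartheta_{\chi_n}(\Pi)=\vartheta_{z_i+\sqrt\eps e}(\Pi_*)+O(\eps^{3/4}).
\]
The first term is $\asymp\sqrt\eps$, because $e$ is not tangent to $\Theta$.

The determinant $F\rho-\alpha\beta$ of \eqref{Fab} vanishes exactly when $L_{n-1}$ is effective. It is unchanged if we multiply sections by $v^{n+1}$ and expand them in the coordinates $y$, since these changes are unipotent. Hence it is $\asymp1$ by compactness. As $F$ is small and $\alpha,\beta,\rho$ are bounded, we get $\alpha\asymp\beta\asymp1$. Finally, $U$, $\alpha$ and $\beta$ are holomorphic and bounded on $\mathfrak B$, so they vary by $O(\eps^{3/4})$ on the polydisc. This proves (iii).
\end{proof}

We fix this constant $A$ and simply say \emph{admissible}. Our chains begin with the following curve.

\begin{example}[The initial curve]\label{initial}
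For every $g_0\ge4$ there is $[Y_0,p_0]\in\GG_{g_0}$ with $h^0(Y_0,(g_0-1)p_0)=1$, by \cite[Theorem 2.1]{Bu}. Let $\theta=\OO((g_0-1)p_0)$, and choose a coordinate $\zeta$ at $p_0$ in which its section $s$ is a multiple of $\zeta^{g_0-1}$. The gaps at $p_0$ are $1,\dots,g_0-1,2g_0-1$. So the meromorphic sections of $\theta$ which are holomorphic away from $p_0$ have there the orders
\[
m=g_0-1\qquad\text{and}\qquad m<0,\ m\ne-g_0.
\]
We call the corresponding monomials $\zeta^m$ incoming and the others outgoing, with the same depths as for type $0$. Responses exist and are unique, and their coefficients are bounded by $A_0^{d+d'}$ for some $A_0$ depending on $Y_0$.

The response to $\zeta^{g_0-1}$ is a multiple of $s$, so it has no outgoing terms. No response contains $\zeta^{-g_0}$, by the residue theorem applied to its product with $s$. Replacing $\zeta$ by $\lambda\zeta$ multiplies all remaining coefficients by $\lambda^{1-d-d'}$. For large $\lambda$, the conditions of admissibility therefore hold with the absolute constant $A$, whatever $g_0$ is.
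\end{example}

\section{Chains of blocks}\label{chains}

Let $Y_0$ be as in Example \ref{initial}. For $1\le j\le J$, let $(Y_j,p_j,q_j,\zeta_j,\xi_j)$ be a block of index $\gamma_j=g_0+2(j-1)$. Choose $t_0,\dots,t_{J-1}\asymp\eps$, together with square roots. For $0\le j<J$, remove the discs $|\zeta_j|<|t_j|^{1/2}$ and $|\xi_{j+1}|<|t_j|^{1/2}$, and glue the curves and their theta-characteristics by
\[
\zeta_j\xi_{j+1}=t_j,\qquad\sqrt{d\xi_{j+1}}=\sqrt{-1}\;t_j^{1/2}\zeta_j^{-1}\sqrt{d\zeta_j}.
\]
We obtain a smooth curve $C$ of genus $g=g_0+2J$, with a theta-characteristic $\theta$ and a point $p=p_J$. On neck $j$, the monomial $\zeta_j^m$ is identified with a multiple of $\xi_{j+1}^{-m-1}$. Suitable multiples of the sections $s$ therefore glue to a section $s$ of $\theta$ with divisor $(g-1)p$. Thus \emph{$p$ is subcanonical}.

A \emph{broken section} is a collection of sections of $\theta$, one on each of the $J+1$ bordered pieces. Each is holomorphic on a neighbourhood of its piece, except for a possible pole at $p$. A \emph{mode} is a pair $(j,m)$ with $0\le j<J$ and $m\in\mathbb Z$. At this mode a broken section has two coefficients of $\zeta_j^m$, one from each side of the neck. Their difference is its \emph{jump}. If the jump is zero, the common coefficient is its \emph{value}.

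A \emph{track} $\nu$ assigns to each block $Y_j$ an admissible type $\nu_j$. In formulas we read $*$ as $0$, and we set $\nu_0=0$. We require that $|\nu_{j+1}-\nu_j|\le1$ and that each $*$ be followed by the type $0$. A mode is a \emph{source} if it is incoming on both sides of its neck, and a \emph{defect} if it is outgoing on both sides. The complete list is:
\begin{itemize}
\item the source $(0,g_0-1)$ and the defect $(0,-g_0)$;
\item the source $(j,-\nu_{j+1})$, whenever $\nu_{j+1}=\nu_j+1$;
\item the defect $(j,-\nu_j)$, whenever $\nu_{j+1}=\nu_j-1$;
\item the source $(j,0)$ and the defect $(j,-1)$, whenever $\nu_j=*$.
\end{itemize}
Let $\VV(\nu)$ be the space of broken sections $\sigma$ which jump only at defects and satisfy $\ord_p\sigma\ge-\nu_J$.

\begin{lemma}\label{solve}
If $\eps$ is smaller than an absolute constant, then an element of $\VV(\nu)$ is determined by its values at the sources, and these values can be prescribed arbitrarily.
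\end{lemma}

\begin{proof}
Set $m_j=-(\nu_j+\nu_{j+1}+1)/2$. Multiply the components of a broken section successively by suitable non-zero constants. The vanishing of the jump at $(j,m)$ then reads
\[
(\text{coefficient of }\xi_{j+1}^{-m-1}\text{ on }Y_{j+1})=t_j^{\,m-m_j}\cdot(\text{coefficient of }\zeta_j^m\text{ on }Y_j).
\]
Consider a mode which is neither a source nor a defect, and put $\delta=|m-m_j|$. Then $\delta\ge\frac12$, and $\delta\ge1$ if $\nu_j\ne\nu_{j+1}$ as numbers. The mode is incoming on one side and outgoing on the other, with depth at most $\delta+1$ on both. The condition says that its incoming coefficient $u_{j,m}$ is $t_j^\delta$ times its outgoing coefficient.

Give the vectors $u=(u_{j,m})$ the norm $\|u\|=\sup(2A)^{\delta}|u_{j,m}|$. The vector $u$ of a broken section has finite norm, since its Laurent series converge on the circles of radius $|t_j|^{1/2}$. The incoming coefficients at $p$ vanish for elements of $\VV(\nu)$. On each piece, a section is the sum of the responses to its incoming terms. Indeed, this sum converges on circles of radius $2/(3A)$, hence outside them by the maximum principle, and the difference has no incoming terms.

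By admissibility, the contribution of $u$ to an outgoing coefficient of depth $d$ is $O(A^d\|u\|)$. Our conditions therefore take the form
\[
u=Ru+u_0,\qquad\|R\|=O\Big(\sup_{j,\ \delta\ge1/2}(2A^2|t_j|)^\delta\Big)=O(\eps^{1/2}),
\]
where $u_0$ is determined by the values at the sources. This equation has a unique solution. By the equation itself, $u_{j,m}$ decays at least like $(A|t_j|)^\delta$ as $\delta\to\infty$. The corresponding Laurent series thus converge for $A|t_j|<|\zeta_j|,|\xi_{j+1}|<1/A$, and they define an element of $\VV(\nu)$.
\end{proof}

The solution is given by a Neumann series, so it depends holomorphically on the blocks and on the $t_j^{1/2}$.

\begin{lemma}\label{jump}
Let $n\ge1$. Suppose that a track has one of the forms
\[
\mathrm{(a)}\ \ (\dots,n,\ n+1,\ n,\dots),\qquad\mathrm{(b)}\ \ (\dots,n,\ n+1,\ n+1,\ n,\dots),
\]
where the first displayed $n+1$ is $\nu_j$. Let $F,\alpha$ be the coefficients of content $n$ on $Y_j$. In case $\mathrm{(b)}$, let $F',\beta'$ be those on $Y_{j+1}$, and assume that $F,F'=O(\sqrt\eps)$.

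Let $\sigma\in\VV(\nu)$ be non-zero and vanish at all sources except $(j-1,-n-1)$. Then its jump at the defect $(j,-n-1)$, respectively $(j+1,-n-1)$, is a non-zero multiple of a function $G$, holomorphic in the parameters, of the form
\[
\mathrm{(a)}\ \ G=F+O(\eps),\qquad\mathrm{(b)}\ \ G=FF'+\alpha\beta't_j+O(\eps^{3/2}).
\]
\end{lemma}

\begin{proof}
We keep the normalization and the norm of the previous proof. We scale $\sigma$ so that its coefficient at the given source, which has depth $1$ on both sides, is $1$. Then $\|u\|=O(\eps^{1/2})$, and all outgoing coefficients of depth $d$ are $O(A^d)$.

We shall use the following remark. For $i\ge j$, the incoming coefficients of $Y_{i+1},\dots,Y_J$ satisfy a system of the same kind, whose forcing term consists of the incoming coefficients at $q_{i+1}$. Their norm is therefore at most a constant times the norm of the latter.

(a) We have $\delta\ge1$ on necks $j-1$ and $j$, so $u=O(\eps)$ there. The coefficient at the defect is thus $F+O(\eps)$ on $Y_j$. By the remark, it is $O(\eps)$ on $Y_{j+1}$.

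(b) Again $u=O(\eps)$ on neck $j-1$. The incoming coefficients of $Y_{j+1}$ are $O(\eps^{1/2})$, so those of $Y_j$ at $p_j$ are $O(\eps)$. Hence the outgoing coefficients of depths $1$ and $2$ at $p_j$ are $F+O(\eps)$ and $\alpha+O(\eps)$. The incoming coefficients of depths $1$ and $2$ at $q_{j+1}$ are then
\[
t_j^{1/2}(F+O(\eps))\qquad\text{and}\qquad t_j^{3/2}(\alpha+O(\eps)),
\]
and the deeper ones have norm $O(\eps^{5/2})$.

All of these are $O(\eps)$, and by the remark so are all later incoming coefficients. Since $\delta\ge1$ on neck $j+1$, we get $u=O(\eps^2)$ on that neck, and hence beyond it. The jump is therefore $t_j^{1/2}FF'+t_j^{3/2}\alpha\beta'+O(\eps^2)$. We divide by $t_j^{1/2}$.
\end{proof}

\section{Loci of subcanonical points}\label{loci}

\begin{proof}[Proof of Theorem \ref{main}]
The case $r=0$ is in \cite{Bu}, so let $r\ge1$. Fix an absolute $\eps$, small enough for all the estimates above and below. Let $H=H(\eps)$, and take an arrangement as in Lemma \ref{arrange}.

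We attach a family of blocks to each site $j$. Take $\theta$ odd if $j\in\{B_1,\dots,B_r\}$, and even otherwise. Let $n_1,n_2,n_3$ be the contents of the boxes placed on the site, and let $n_4$ and $n_5$ be those on necks $j-1$ and $j$. Where a box is missing, choose an auxiliary content instead. We choose these one at a time, preserving $H$-independence, and at distance at least $2$ from $1$, from $w_j$, from the active levels and from each other. The number of excluded values is bounded in terms of $H$, so the auxiliary contents can be bounded in terms of $H$ as well.

Let $T$ consist of:
\begin{itemize}
\item $w_j$ and the positive integers of the form $n_i\pm1$;
\item $\ell$ and $\ell+1$, for each column resting at level $\ell$ on site $j$;
\item $1$, if $\theta$ is odd.
\end{itemize}
This set has at most $60$ elements and contains no $n_i$. By \eqref{w}, there is an absolute constant $g_1\ge4$ such that $\gamma_j\ge\eps^{-1}\max T$ for all $j$ whenever $g_0\ge g_1$. Fix any such $g_0$. Proposition \ref{block} then gives a family of blocks $Y_j$, with parameters $x_{j,1},x_{j,2},x_{j,3}$.

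If neck $j$ carries a box, let $t_j^0$ be the value of $-FF'/(\alpha\beta')$ at $x_j=x_{j+1}=0$, in the notation of Lemma \ref{jump}. Otherwise let $t_j^0=\eps$. In both cases $t_j^0\asymp\eps$. We obtain a holomorphic family of curves $(C,p)$ of genus $g=g_0+2J$ with a subcanonical point, over the polydisc
\[
\Omega:=\left\{|x_{j,i}|<\eps^{3/4},\ \ |t_j-t_j^0|<\tfrac12|t_j^0|\right\}\subset\mathbb C^{4J}.
\]

For $0\le n<k\le r$, define a track $\nu^{k,n}$ by
\[
\nu^{k,n}_j:=\begin{cases}
w_j&\text{if }k\ge2\text{ and }j<j^-(k,k-1),\\
\ell-1&\text{if $(k,\ell)$ occupies $j$ and }\ell>n,\\
\ell&\text{if column $k$ rests at level }\ell\ge n,\\
\ell+1&\text{if $(k,\ell)$ occupies $j$ and }\ell\le n,\\
\ell+1&\text{if column $k$ rests at level }\ell<n,\\
1&\text{if }j=B_k\text{ and }n\ge1,\\
*&\text{if }j=B_k\text{ and }n=0,\text{ or if }j=B_i\text{ with }i>k,\\
0&\text{for all other }j>B_k.
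\end{cases}
\]
All these types are admissible, by the choice of $T$ and of the parities.

The track has $r+1$ sources. Of these, $r$ do not depend on $n$: the mode $(0,g_0-1)$, the $k-1$ sources created by the initial rise from $0$ to $k-1$, and the modes $(B_i,0)$ with $i>k$. Call this set $\Sigma_k$. The last source is $(j^-(k,n)-1,-n-1)$ if $n\ge1$, and $(B_k,0)$ if $n=0$. The defects are
\begin{equation}\label{common}
(0,-g_0)\qquad\text{and}\qquad(B_i,-1)\quad\text{for }i\ge k,
\end{equation}
together with
\[
d^-_\ell:=(j^-(k,\ell)-1,-\ell)\ \text{ for }n<\ell<k,\qquad d^+_\ell:=(j^+(k,\ell),-\ell-1)\ \text{ for }1\le\ell\le n.
\]
For fixed $k$, the modes \eqref{common} and all the modes $d_\ell^\pm$ are pairwise distinct.

By Lemma \ref{solve}, there is a non-zero $\sigma_{k,n}\in\VV(\nu^{k,n})$ vanishing on $\Sigma_k$, and it is unique up to a scalar. For each box $(k,n)$, Lemma \ref{jump} gives a holomorphic function $G_{k,n}$ on $\Omega$ which vanishes exactly when $\sigma_{k,n}$ does not jump at $d_n^+$.

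\begin{claim}\label{equations}
At every point of $\Omega$ we have $h^0(C,\theta(-rp))=1$. Moreover, $h^0(C,\theta)\ge r+1$ if and only if all the $G_{k,n}$ vanish, and then $h^0(C,\theta)=r+1$.
\end{claim}

\begin{proof}[Proof of Claim \ref{equations}]
The track $\nu_j=-w_j$ has a single source, and its space $\VV(\nu)$ contains $H^0(\theta(-rp))$. So the latter is spanned by $s$. In particular $h^0(\theta)\le r+1$.

If $h^0(\theta)=r+1$, some non-zero global section vanishes on the $r$ modes of $\Sigma_k$. It is proportional to every $\sigma_{k,n}$, and it has no jumps. Hence all the $G_{k,n}$ vanish.

Conversely, suppose that they all vanish. The defects of $\nu^{k,n}$ other than $d_n^+$ are defects of $\nu^{k,n-1}$. Thus $\sigma_{k,n}\in\VV(\nu^{k,n-1})$, and $\sigma_{k,n}$ is proportional to $\sigma_{k,n-1}$. It follows that $\sigma_k:=\sigma_{k,0}$ lies in both $\VV(\nu^{k,0})$ and $\VV(\nu^{k,k-1})$. So it can jump only at the modes \eqref{common}.

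Let $P_{ki}$ be the jump of $\sigma_k$ at $(B_i,-1)$, and let $Q_{ki}$ be its value at $(B_i,0)$. After scaling $\sigma_k$, we have
\[
P_{ki}=0\ \ (i<k),\qquad Q_{ki}=0\ \ (i>k),\qquad Q_{kk}=1.
\]
The product $\sigma_k\sigma_l$ is a holomorphic $1$-form on each piece, so its integral over the boundary of each piece is zero. We sum these integrals. On each neck the mode $m$ pairs with the mode $-1-m$, and both sections vanish at $(0,g_0-1)$. We obtain
\[
\sum_i\left(P_{ki}Q_{li}+P_{li}Q_{ki}\right)=0.
\]
For $l=k$ this gives $P_{kk}=0$. For $l>k$ it reads $P_{kl}+\sum_{k\le i<l}P_{ki}Q_{li}=0$, so $P_{kl}=0$ by induction on $l$.

The same argument applied to $\sigma_ks$ now shows that $\sigma_k$ does not jump at $(0,-g_0)$, since $s$ has non-zero value at $(0,g_0-1)$. Thus $s,\sigma_1,\dots,\sigma_r$ are global sections of $\theta$. Their values at $(0,g_0-1)$ and at the modes $(B_i,0)$ show that they are independent.
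\end{proof}

\begin{claim}\label{zero}
The functions $G_{k,n}$ have a common zero in $\Omega$ at which their differentials are linearly independent.
\end{claim}

\begin{proof}[Proof of Claim \ref{zero}]
Each box has its own coordinate on $\Omega$. This is $x_{j,i}$ if the box is the $i$-th one on site $j$, and $t_j$ if it lies on neck $j$. Define $\Phi\colon\Omega\to\mathbb C^{4J}$ on these coordinates by
\[
x_{j,i}\longmapsto x_{j,i}-\frac{G_{k,n}}{U},\qquad t_j\longmapsto t_j-\frac{G_{k,n}}{\alpha\beta'},
\]
and let $\Phi$ send every other coordinate to the centre of its disc. By Lemma \ref{jump} and Proposition \ref{block}, the first expression is $O(\eps)$. The second is
\[
-\frac{FF'}{\alpha\beta'}+O(\eps^{3/2})=t_j^0+O(\eps^{5/4}).
\]

Rescale $\Omega$ to the unit ball of the maximum norm. Then $\|\Phi\|=O(\eps^{1/4})$. Cauchy's inequality on complex lines gives $\|d\Phi\|=O(\eps^{1/4})$ on the closed ball of radius $\frac12$, with a constant independent of the dimension. So $\Phi$ is a contraction of that ball. At its fixed point the $G_{k,n}$ vanish, and their differentials are independent because $\mathrm{id}-d\Phi$ is invertible.
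\end{proof}

Let $(C,p)$ correspond to the point found in Claim \ref{zero}. By Claim \ref{equations},
\begin{equation}\label{open}
h^0(C,(g-1)p)=r+1\qquad\text{and}\qquad h^0(C,(g-1-r)p)=1.
\end{equation}
A subcanonical point on a hyperelliptic curve satisfies $h^0(2p)=2$. Since $g-1-r\ge2$, the curve $C$ is not hyperelliptic, and $[C,p]\in\GG^r_g$.

Let $\mathcal Z$ be a component of $\GG_g^r$ through $[C,p]$. Near our point, $\Omega$ maps holomorphically to a smooth local chart of $\GG_g$. The preimage of $\mathcal Z$ therefore has codimension at most $2g-1-\dim\mathcal Z$. On the other hand, by Claims \ref{equations} and \ref{zero}, it is contained in a submanifold of codimension $\binom r2$. Hence $\dim\mathcal Z\le2g-1-\binom r2$, and equality holds by \eqref{bound}.

The conditions \eqref{open} are open in $\GG_g^r$, and by Riemann--Roch they are equivalent to the gap sequence \eqref{gaps}. Finally, $g_0\ge g_1$ was arbitrary and $2J\le\frac{r(r-1)}4+\frac{K_H}2$. The theorem follows with $K=g_1+\frac{K_H}2$.
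\end{proof}

\begin{proof}[Proof of Corollary \ref{partitions}]
By \cite[Theorem 2.3]{BBB}, if $\GG_g^r$ has a component of the expected dimension, then so does $\GG^r_g(\underline k)$ for every partition $\underline k$ of $g-1$. We apply this to the component given by Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{small}]
Take $g=\lceil\frac{r(r-1)}4+K\rceil$. The locus with gap sequence \eqref{gaps} is open in $\GG^r_g$. It meets the component of Theorem \ref{main}, whose dimension is $2g-1-\binom r2\le2K+1$.
\end{proof}

\end{document}
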